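\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[font=small]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{figure}{section}
\setlist{topsep=0.3em,itemsep=0.1em}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\dom}[1]{\mathrm{dom}(#1)}
\newcommand{\udir}{u_{\mathrm{dir}}}

\title{Universal tile sets for the non-cooperative tile assembly model are nearly as large as the disjoint union}
\author{Claude}
\date{Autonomous unpublished manuscript}

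\begin{document}
\maketitle

\begin{abstract}
In the cooperative abstract tile assembly model, one tile set can simulate every system by reading a description of it from the seed. Meunier and Woods proved that the noncooperative, or temperature~1, model has no such tile set. Their proof shows that a tile set which simulates all noncooperative systems with $n$ tile types must have size $\Omega(n)$. We show that the smallest such tile set has size $\bigl(\Theta(n^3/\log^4 n)\bigr)^n$. The upper bound is attained by the disjoint union of all tile sets of size $n$, so arbitrary seeds and arbitrary rescaling save at most a factor $2^{O(n)}$. For directed systems with a one-tile seed the answer is $n^{(2+o(1))n}$, even if only terminal shapes have to be reproduced.

We also prove that simulation power grows with each additional tile type: for every $n\ge 26$, some noncooperative system with $n$ tile types has no noncooperative simulator with fewer, at any scale. All of these lower bounds come from one theorem, which says roughly that a single glue's worth of information is all that can be carried reliably across a finite cut, however long the cut is.
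\end{abstract}

\section{Introduction}

A self-assembling system can be given its instructions in two ways. One can design new molecules for each task, or one can fix the molecules and write the task into the structure from which growth begins. Winfree's abstract tile assembly model~\cite{Winfree} lets us compare the two. In this model square tiles, of finitely many types, attach one at a time to an assembly that starts from a finite seed. At temperature~2, where an attachment can require two matching sides, the second way is always available. There is an \emph{intrinsically universal} tile set which, from a suitable seed, simulates any given system with each tile replaced by an $m\times m$ block~\cite{IUSA}.

At temperature~1, the \emph{noncooperative} model, one matching side is enough for a tile to attach. Meunier and Woods~\cite{MW} proved that no tile set at this temperature simulates all noncooperative systems. This leaves open how much of a program a seed can hold. Let $u(n)$ be the least size of a tile set that, at temperature~1, simulates every noncooperative system with at most $n$ tile types. The simulator may choose its seed, its scale factor and its representation function separately for each system. The proof in~\cite{MW} exhibits a system with $10|U|+3$ tile types that a given tile set $U$ cannot simulate, so $u(n)=\Omega(n)$, and we know of no better lower bound in the literature. In the other direction, the disjoint union of all tile sets of size at most $n$ gives $u(n)\le 2^{O(n\log n)}$.

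Our first main result is that the disjoint union is nearly optimal: it determines $\log u(n)$ up to an additive $O(n)$. A tile set of size $n$ is described by about $3n\log n$ bits, and a universal tile set must store almost all of them in the identity of its individual tiles.

Our second main result concerns the question, raised in~\cite{MW}, of whether the noncooperative model contains a non-trivial hierarchy of simulation power. We show that the number of tile types gives a hierarchy that is strict at every level from $25$ on.

\paragraph{New tools for noncooperative simulation.}
The window movie lemma~\cite{SODA14} bounds the information that crosses a cut by the number of ways in which glues can appear along it. This number grows with the length of the cut, and hence with the scale factor. Our first tool, Theorem~\ref{thm:bottleneck}, is a bound that does not depend on the length. Call an infinite path \emph{private} to one of several systems with the same tile set if none of the others can grow its tail. If each system is always able to grow a private path through a finite cut, then there are no more systems than tile types.

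Three ingredients of the proof come from Meunier and Woods~\cite{MW}: the ray to the south of a glue, the blocking of paths by a branch that encloses them, and the treatment of paths in order of the height of their lowest crossing of a line. The new step is to take the enclosing branch from a comparison of two systems, and to select it by the place where it collides. No pumping is needed.

Our second tool, the \emph{leading path} of Section~\ref{sec:private}, finds in a branching assembly a single path from which all the distant branches can be regrown. It is an application of the standard theory of ends of graphs~\cite{Diestel}. The two tools combine into a fooling set argument, in the sense of communication complexity. Such methods were brought to the intrinsic universality of cellular automata in~\cite{GMRT}.

\paragraph{Previous and future work.}
Temperature~1 cannot simulate temperature~2, but a fixed three-dimensional noncooperative tile set simulates all planar noncooperative systems~\cite{SODA14}. Noncooperative intrinsic universality is also possible when attachments are synchronous~\cite{Sync}, and planar noncooperative systems simulate Turing machines if errors are tolerated~\cite{CFS}. A hierarchy of simulation power, indexed by temperature, is known in the two-handed model~\cite{2HAM}.

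Since~\cite{MW}, Meunier, Regnault and Woods~\cite{MRW} have shown that every sufficiently wide path can be pumped or blocked. Meunier and Regnault~\cite{MR} have described the terminal assemblies of directed systems, and Ivanov and Regnault~\cite{IR} have bounded the width of the finite ones by a linear function. The bounds in~\cite{MRW,IR} grow with the seed, which for a simulator is unrestricted, and a simulator need not be directed. Our proofs use none of these results.

We do not determine whether $u(n)^{1/n}\log^4 n/n^3$ converges. Our hard systems, like those of~\cite{MW}, grow forever, and we do not address universality for systems whose assemblies are all finite.

\subsection{Results}

The terms used here are defined in Section~\ref{sec:defs}. Logarithms are to base~2.

\begin{theorem}\label{thm:main}
There are constants $c_1,c_2>0$ such that, for all sufficiently large $n$,
\[
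\left(\frac{c_1\,n^3}{\log^4 n}\right)^{n}\ \le\ u(n)\ \le\ \left(\frac{c_2\,n^3}{\log^4 n}\right)^{n}.
\]
The lower bound holds even if only systems with a one-tile seed have to be simulated.
\end{theorem}

In particular $u(n)$ is unbounded, which is the main theorem of~\cite{MW}. The lower bound uses the part of the standard definition of simulation that concerns dynamics, and applies it to infinite assemblies. The next theorem shows that a lower bound of $2^{\Omega(n\log n)}$ does not depend on that part of the definition. Let $\udir(n)$ be defined like $u(n)$, but for directed systems with a one-tile seed. The simulator is not required to be directed.

\begin{theorem}\label{thm:directed}
We have $\log \udir(n)=2n\log n+O(n\log\log n)$. The lower bound remains true if simulation is replaced by shape simulation.
\end{theorem}

\begin{theorem}\label{thm:hierarchy}
For every $n\ge 26$ there is a directed noncooperative system $\calT_n$, with $n$ tile types and a one-tile seed, such that every noncooperative system that simulates $\calT_n$ at scale $m$ has at least $\max\{n,(n-11)m\}$ tile types.
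\end{theorem}

Since $\calT_n$ simulates itself, tile sets of size $n$ simulate strictly more systems than tile sets of size $n-1$. Section~\ref{sec:intuition} gives an overview of the proofs, which occupy Sections~\ref{sec:block} to~\ref{sec:hierarchy}.

\section{Definitions and preliminaries}\label{sec:defs}

We write $[k]=\{1,\dots,k\}$. East and north are the directions of increasing $x$ and $y$.

\subsection{Abstract tile assembly model}

A \emph{tile type} is a unit square with a \emph{glue} on each side, and each glue has strength $0$ or $1$. A \emph{tile} is a tile type placed at a position of $\Z^2$. Two adjacent tiles \emph{bind} if their abutting glues are equal and have strength~$1$. An \emph{assembly} $\alpha$ is a set of tiles at distinct positions whose domain $\dom\alpha$ is connected. Its \emph{binding graph} joins the pairs of tiles that bind. We write $\alpha\sqsubseteq\beta$ if every tile of $\alpha$ is a tile of $\beta$.

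A \emph{system} is a triple $(T,\sigma,1)$, where $T$ is a finite set of tile types and the \emph{seed} $\sigma$ is a finite assembly with a connected binding graph. The last entry is the temperature, which is always~$1$ here. A tile can \emph{attach} at an empty position if it binds to a tile already present. We write $\alpha\to\beta$ if $\beta$ results from $\alpha$ by a finite or infinite sequence of attachments, possibly empty. An assembly $\alpha$ is \emph{producible} if $\sigma\to\alpha$, and \emph{terminal} if in addition no tile can attach to it. A system is \emph{directed} if it has exactly one terminal assembly. We use the following standard facts without further mention.

\begin{observation}
An assembly is producible if and only if it contains the seed and its binding graph is connected. For producible assemblies, $\alpha\to\beta$ if and only if $\alpha\sqsubseteq\beta$. Every producible assembly is contained in a terminal one, and each of its tiles lies in a finite producible subassembly.
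\end{observation}

\subsection{Simulation and intrinsic universality}

We use the definition of simulation from~\cite{SODA14,MW}. Fix a scale $m\ge1$. The \emph{block} $b\in\Z^2$ is the square $mb+\{0,\dots,m-1\}^2$. A \emph{representation function} $R$ is a partial function from the possible contents of a block to the tile types of the simulated system. Once it is defined on some contents, it keeps its value when tiles are added, and empty blocks represent empty space. Applying $R$ to each block of an assembly $\alpha$ gives its \emph{image} $R^*(\alpha)$. We say that $\alpha$ maps \emph{cleanly} if every nonempty block of $\alpha$ is in $\dom{R^*(\alpha)}$ or is a horizontal or vertical neighbour of a position in it.

\begin{definition}\label{def:sim}
A system $\calS$ \emph{simulates} $\calT$ at scale $m$ if there is a representation function with the following properties.
\begin{enumerate}[label=(S\arabic*)]
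\item The images of the producible assemblies of $\calS$ are exactly the producible assemblies of $\calT$, and likewise for terminal assemblies. Every producible assembly of $\calS$ maps cleanly.
\item If $\alpha'\to\beta'$ for producible assemblies of $\calS$, then $R^*(\alpha')\to R^*(\beta')$.
\item For each producible $\alpha$ of $\calT$ there is a set $\Pi$ of producible assemblies of $\calS$, all with image $\alpha$, such that whenever $\alpha\to\beta$:
(a) each member of $\Pi$ can grow into an assembly with image $\beta$, and
(b) each producible $\alpha''$ that has image $\alpha$, and can grow into an assembly with image $\beta$, can be grown from a member of $\Pi$.
\end{enumerate}
We say that $\calS$ \emph{shape-simulates} $\calT$ if, for some representation function, every terminal assembly of $\calS$ maps cleanly to an assembly with the same domain as a terminal assembly of $\calT$. A tile set $U$ simulates, or shape-simulates, $\calT$ if some system $(U,\sigma,1)$ does so at some scale.
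\end{definition}

Simulation implies shape simulation. Applying (S3)(b) with $\beta=\alpha$, and then (S3)(a), gives the only fact about dynamics that we need.

\begin{observation}\label{obs:models}
Suppose that $\calS$ simulates $\calT$, and that $\alpha''$ is a producible assembly of $\calS$ with image $\alpha$. Then there is a producible $\alpha'\sqsubseteq\alpha''$, also with image $\alpha$, such that every producible $\beta\sqsupseteq\alpha$ is the image of a producible assembly containing $\alpha'$.
\end{observation}

\subsection{Paths and necks}

A \emph{path} is a finite or infinite sequence of tiles at distinct positions, each of which binds to the next. A \emph{tail} of an infinite path is what remains after deleting finitely many initial tiles. An infinite path is \emph{eastbound} if its $x$-coordinate tends to $+\infty$. A \emph{lattice path} is a simple path in the grid graph of $\Z^2$, with no tiles on it. We draw both kinds of path as polygonal curves and use the Jordan curve theorem for such curves.

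\begin{definition}
The \emph{zone} of a system is the union of the domains of its producible assemblies. A \emph{neck} is a vertical line $x=c+\frac12$, with $c\in\Z$, that lies east of the seed and is adjacent to only finitely many positions of the zone. A system is \emph{narrow} if its zone is bounded on the west and it has necks arbitrarily far east. It is \emph{anchored} if its seed has a tile in the westernmost column of its zone.
\end{definition}

If we replace the seed by a finite producible assembly $A$, the producible assemblies of the new system are those of the old one that contain $A$. A narrow system stays narrow, and we can make it anchored by choosing $A$ to reach the westernmost column of the zone.

\section{Two families of tile assembly systems}\label{sec:family}

Given integers $k,r\ge1$, put $H=r+10$, $L=15rk$ and $p=10L$, and define
\[
\lambda(q,a)=5\bigl((3r-q)k+a\bigr)\qquad\text{for } q\in[r],\ a\in[k].
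\]
These numbers are distinct multiples of $5$ between $\frac23L+5$ and $L$. If $q<q'$ then $\lambda(q,a)>\lambda(q',a')$ for all $a,a'$.

\begin{definition}[Comb system]
A \emph{comb system} with parameters $k,r$ has a one-tile seed at the origin and grows the following parts (Figure~\ref{fig:storey}).
\begin{itemize}
\item The \emph{spine} runs east from the seed forever, cycling through $p$ tile types.
\item For each $t\ge1$, a \emph{trunk} runs north forever from the spine tile at $(tp,0)$. For $s\ge0$ and $q\in[H]$, row $sH+q$ is \emph{level} $q$ of \emph{storey} $s$. Each trunk type has a level. The glue that starts a trunk matches at least one trunk type, and only types of level~$1$. The north glue of a type of level $q$ matches at least one trunk type, and only types of the next level modulo $H$.
\item Each trunk type of level $q\le r$ \emph{displays} a pair $(a,b)\in[k]^2$. It starts a horizontal \emph{rib} of $\lambda(q,a)$ tiles to the west and one of $\lambda(q,b)$ tiles to the east. The ribs in each direction share $L$ tile types, which count down the remaining length.
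\item A vertical \emph{hook} of five tiles stands on the last tile of each rib. All hooks share five tile types.
\end{itemize}
Each strength-$1$ glue serves only one of these purposes, and all other sides have strength~$0$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.5cm,y=0.27cm,font=\small]
\draw[very thick,->] (0,-1)--(0,14);
\draw[thick] (-9,6)--(-9,1)--(8,1)--(8,6);
\draw[thick] (-5.5,7)--(-5.5,2)--(6.5,2)--(6.5,7);
\draw[dashed] (-10,10)--(10,10) node[right] {level $r+8$};
\node[right] at (10,1) {level $1$};
\node[right] at (10,7) {level $r+5$};
\node[right] at (0,12.5) {trunk};
\node[above] at (3.2,2) {rib};
\node[left] at (-9,4) {hook};
\end{tikzpicture}
\caption{One storey of a tooth with $r=2$, not to scale. Only the trunk occupies levels $r+6$ to $r+10$.}
\label{fig:storey}
\end{figure}

Ribs get shorter as the level rises, so no two parts compete for a position. Apart from its trunk types, a comb system has $1+p+2L+5=12L+6$ tile types.

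The trunk in column $tp$, with its ribs and hooks, is \emph{tooth} $t$. The pairs displayed in one storey form a letter of the alphabet $[k]^{2r}$, so a complete tooth spells an infinite word. We call the words that arise in this way the \emph{words} of the system.

\begin{definition}
Let $\calF$ be a family of comb systems with the same parameters. A word of a member is \emph{distinctive} if it has no infinite suffix in common with a word of any other member. The family is \emph{separated} if, in each member, every finite initial part of a trunk can be continued so as to spell a distinctive word.
\end{definition}

\begin{lemma}\label{lem:families}
For all large $n$ there are separated families $\calF$ and $\calF_{\mathrm{dir}}$ of comb systems with at most $n$ tile types, such that the members of $\calF_{\mathrm{dir}}$ are directed and
\[
\log|\calF|\ge 3n\log n-4n\log\log n-O(n),\qquad
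\log|\calF_{\mathrm{dir}}|\ge 2n\log n-O(n\log\log n).
\]
\end{lemma}

\begin{proof}
For $\calF$, take $r=2$, $k=\lfloor n/\log n\rfloor$ and $M=n-372k-6$. Regard $(s,a,b,s')\in[k]^4$ as an edge from $s$ to $s'$ with label $(a,b)$. Let $E$ consist of the $k$ edges $(s,1,1,s+1\bmod k)$ and any $M$ others. The trunk types for $E$ have glues $(q,s)$, for $q\in[12]$ and $s\in[k]$, and are as follows.
\begin{itemize}
\item For each $s$, a level-$1$ type displays $(s,s)$. Its south glue is $(1,s)$ and its north glue is $(2,s)$.
\item For each $(s,a,b,s')\in E$, a level-$2$ type displays $(a,b)$. Its south glue is $(2,s)$ and its north glue is $(3,s')$.
\item For each $s$ and $3\le q\le 12$, a level-$q$ type has south glue $(q,s)$ and north glue $(q+1,s)$, where $(13,s)$ means $(1,s)$.
\end{itemize}
Trunks start with the glue $(1,1)$. The total number of types is $(360k+6)+11k+(k+M)=n$.

A trunk is an infinite walk in the strongly connected multigraph $E$, and two consecutive letters of its word determine the edge used between them. Any finite walk extends to one that uses every edge infinitely often. Each suffix of the resulting word shows all of $E$. Since all our edge sets have the same size, that word is distinctive. Finally,
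\[
|\calF|=\binom{k^4-k}{M}\ge\left(\frac{k^4-k}{n}\right)^{M},
\]
and $M=n-O(n/\log n)$ gives the bound.

For $\calF_{\mathrm{dir}}$, take $r=\lceil\log n\rceil$, $k=\lfloor n/\log^2 n\rfloor$ and $\nu=\lfloor(n-12L-6)/H\rfloor$. For a word $w$ of $\nu$ letters, let the trunk cycle through $\nu H$ types so as to spell $www\cdots$. This system is directed. Two such infinite words share a suffix only if their periods $w$ are cyclic shifts of each other. Choosing one $w$ from each cyclic class therefore gives a separated family of size at least $k^{2r\nu}/\nu$. Here $r\nu=n-O(n/\log n)$.
\end{proof}

Suppose that $\calS$ shape-simulates a comb system at scale $m$. Every producible assembly of $\calS$ lies in a terminal one, which maps cleanly. So the zone of $\calS$ is contained in the union of
\begin{itemize}
\item the \emph{floor}, made of the blocks $(x,y)$ with $x\ge-1$ and $|y|\le1$, and
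\item the \emph{shafts} $V_t$ for $t\ge1$, made of the blocks with $|x-tp|\le L+1$ and $y\ge2$.
\end{itemize}
There are necks between any two consecutive shafts east of the seed, so $\calS$ is narrow.

\section{Intuition behind the proofs}\label{sec:intuition}

Suppose that one tile set $U$ simulates every member of a separated family. Each simulator must carry the identity of its comb system from the seed to teeth arbitrarily far away. It may use many lanes for this, and it may encode information in their shapes. We show that neither helps.

First, one lane must do all the work. Lanes cannot cross, so the distant teeth all hang from the uppermost one. If another simulator could grow the tail of this lane, it could also grow those teeth, and would place tiles where it must not. So every terminal assembly contains a private path. This is proved in Section~\ref{sec:private}.

Second, a private path cannot be guaranteed unless its system has a glue to itself. This is proved in Section~\ref{sec:block}. In each simulator we fix a neck and work down it, blocking all private paths that cross it no lower than the current height. The process must get stuck at some edge, which we call the gate.

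If two simulators get stuck with the same glue at their gates, we superimpose them. The same paths start from both gates, and they behave differently only by colliding with one of the two assemblies built so far. We take the path whose collision is furthest around, and grow it in the simulator with which it collides. Everything on its inner side is then trapped. Everything on its outer side collides with neither assembly, and so is not private. That simulator was therefore not stuck after all.

For the hierarchy we apply the same theorem to one simulator with many different necks. The uppermost lane cannot be shifted east or west by even one unit, so each column in a period needs its own glue.

\section{Blocking all private paths}\label{sec:block}

In this section $\calS_1,\dots,\calS_J$ are anchored systems with the same tile set $U$, and $\ell_i$ is a neck of $\calS_i$. The systems need not be distinct.

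\begin{definition}[Private path]
An eastbound path $P$ is \emph{private to $i$} if there are no $j\ne i$ and $v\in\Z^2$ such that $\ell_i+v=\ell_j$ and a tail of $P+v$ lies in a producible assembly of $\calS_j$.
\end{definition}

Paths with a common tail are either both private to $i$ or both not.

\begin{theorem}\label{thm:bottleneck}
Suppose that, for each $i$, every finite producible assembly of $\calS_i$ is contained in a producible assembly that contains a path private to $i$. Then $J\le|U|$.
\end{theorem}

We assume the hypothesis of the theorem for the rest of the section.

\subsection{Safe assemblies and gates}

Fix $i$. For $y\in\Z$, let $G_y$ be the grid graph with the edges that cross $\ell_i$ at height $y$ or lower removed. Let $A$ be a finite producible assembly of $\calS_i$. A \emph{$y$-exit} of $A$ is an eastbound path that runs in $G_y$, starts with a tile of $A$, and has no other position in $\dom A$. The union of $A$ and an exit is producible. Call $A$ \emph{$y$-safe} if $\dom A$ is connected in $G_y$ and no $y$-exit of $A$ is private to $i$.

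For large $y$ the seed is $y$-safe, because it lies west of the neck and has no $y$-exit at all. On the other hand, suppose that $y$ is below every position of the zone adjacent to $\ell_i$. Given $A$, the hypothesis provides a producible $\gamma\sqsupseteq A$ containing a private path. Take a tail of this path that misses $A$, join $A$ to it by a shortest path in $\gamma$, and continue along the tail. This is a private $y$-exit, so $A$ is not $y$-safe.

Hence there is a least $y=y_i$ for which some assembly is $y$-safe. The \emph{gate} of $\calS_i$ is the edge that crosses $\ell_i$ at height $y_i$.

\begin{lemma}\label{lem:gate}
There is a $y_i$-safe assembly $A_i$ that occupies the west end of the gate and leaves its east end empty.
\end{lemma}

\begin{proof}
Write $y=y_i$, and let $A$ be $y$-safe. It is not $(y-1)$-safe, so it has a private $(y-1)$-exit $P$. This exit must use the gate, say from $z_0$ to $z_1$. Let $A_i$ be $A$ together with the tiles of $P$ up to $z_0$. Its domain is connected in $G_y$, and contains $z_0$ but not $z_1$. Any $y$-exit of $A_i$, preceded by a part of $P$ if necessary, is a $y$-exit of $A$. So $A_i$ is $y$-safe.

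Suppose that $z_1$ is west of $z_0$. Let $a$ be a seed position in the westernmost column of the zone. Consider the curve that comes horizontally from the far west to $a$, follows a lattice path of $G_y$ in $\dom{A_i}$ to $z_0$, goes to the midpoint of the gate, and then goes south along $\ell_i$ forever. This curve is simple, and it separates the far south-west from the far east. The point $z_1$ is on the south-west side: from it we can move a quarter unit east and then south forever without meeting the curve. The part of $P$ from $z_1$ onwards stays in the zone, runs in $G_y$ and avoids $\dom{A_i}$, so it does not meet the curve. This is impossible, since $P$ is eastbound.
\end{proof}

Let $g_i$ be the east glue of the tile of $A_i$ at the west end of the gate. There are at most $|U|$ east glues, so the next lemma proves Theorem~\ref{thm:bottleneck}.

\subsection{No two gates have the same glue}

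\begin{lemma}\label{lem:pair}
The glues $g_1,\dots,g_J$ are distinct.
\end{lemma}

\begin{proof}
Suppose, say, that $g_1=g_2=g$. Translate $\calS_2$ so that the two gates coincide. Call the common gate $e=z_0z_1$, with $z_0$ on the west, and let $y$ be its height. In these coordinates, a path with a tail in a producible assembly of either system is not private to the other. We will find a $(y-1)$-safe assembly in one of the two systems, contradicting the minimality of $y$.

Let $O=\dom{A_1}\cup\dom{A_2}$. This set is finite and connected in $G_y$, and it contains $z_0$ but not $z_1$. A \emph{probe} is a walk $z_0z_1\dots z_{d+1}$ in the grid, with $d\ge1$, together with a path of tiles on $z_1,\dots,z_d$, such that:
\begin{itemize}
\item the tile at $z_1$ binds to the glue $g$ at $z_0$;
\item $z_1,\dots,z_d\notin O$ and $z_{d+1}\in O$;
\item every edge of the walk after the first is in $G_y$.
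\end{itemize}
No bond is required along the last edge. The tiles of a probe can be attached to either $A_1$ or $A_2$.

\paragraph{Case 1: there is no probe.}
A $(y-1)$-exit of $A_1$ that is not a $y$-exit uses $e$, and so begins with $z_0z_1$. It never returns to $O$, since otherwise it would begin with a probe. Its tiles from $z_1$ onwards can therefore be attached to $A_2$, so it is not private to~$1$. Thus $A_1$ is $(y-1)$-safe.

\paragraph{Case 2: there is a probe.}
Fix a spanning tree $\Theta$ of $O$ in $G_y$. Each probe $F$, followed by the path in $\Theta$ from its last position to $z_0$, forms a simple cycle $\Gamma(F)$. The \emph{weight} of $F$ is the number of grid edges that have an endpoint in $O$ and lie in the closed disc bounded by $\Gamma(F)$. Weights are at most $4|O|$, so we can choose a probe $F=z_0\dots z_{d+1}$ of maximum weight. By symmetry, assume that $z_{d+1}\in\dom{A_1}$.

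Let $B$ be $A_1$ together with the tiles of $F$. It is producible in $\calS_1$, and its domain is connected in $G_{y-1}$. We claim that it is $(y-1)$-safe. Let $P$ be a $(y-1)$-exit of $B$. Both ends of $e$ are in $B$, so $P$ runs in $G_y$. If $P$ starts in $A_1$, it is a $y$-exit of $A_1$ and is not private. So assume that $P$ starts at $z_s$ with $1\le s\le d$ (Figure~\ref{fig:probe}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,font=\small]
\fill[black!10] (-1,0) rectangle (2,1.2);
\draw[line width=3pt,black!45] (0,0)--(-1,0)--(-1,2.7);
\draw[thick,->] (0,0)--(2,0)--(2,1.2)--(-0.92,1.2);
\draw[thick,dashed,->] (2,0.6)--(3,0.6)--(3,2.2)--(-0.92,2.2);
\draw[dotted,thick] (0.4,0)--(0.4,-0.9);
\fill (0,0) circle (1.6pt) node[below] {$z_0$};
\fill (0.8,0) circle (1.6pt) node[below] {$z_1$};
\fill (2,0.6) circle (1.6pt) node[left] {$z_s$};
\node[above] at (0.4,0) {$e$};
\node[above] at (0.6,1.2) {$F$};
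\node[right] at (3,1.4) {$P$};
\node[left] at (-1.05,1.2) {$z_{d+1}$};
\node[left] at (-1.05,2.2) {$w'$};
\node[left] at (-1.05,0.2) {$O$};
\end{tikzpicture}
\caption{A path that leaves the probe $F$ on its left is trapped. A path that leaves on its right and then meets $O$ gives a heavier probe. No edge of $G_y$ crosses the dotted ray.}
\label{fig:probe}
\end{figure}

Close $F$ into a second simple cycle $\Gamma'$, using a lattice path of $G_y$ in $\dom{A_1}$ from $z_{d+1}$ to $z_0$. Apart from its starting point, the ray going south from the midpoint of $e$ meets neither $\Gamma(F)$ nor $\Gamma'$, so it lies outside both. As $e$ points east, both cycles have their interior on the left of $F$. All vertices of $\Gamma'$ are in $\dom B$, so $P$ never meets $\Gamma'$ after leaving $z_s$. Since $P$ is unbounded, it leaves $F$ on the right. Hence it also starts on the outside of $\Gamma(F)$.

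Suppose that $P$ meets $O$, and let $w'$ be the first position where it does. Following $F$ to $z_s$ and then $P$ to $w'$ gives a probe $F'$. Let $X$ be the arc that follows $P$ from $z_s$ to $w'$, and then follows $\Theta$ towards $z_0$ until it first meets $\Gamma(F)$, at a position $w$. It is possible that $w=w'$. Apart from its ends, $X$ lies outside $\Gamma(F)$.

The positions $z_s$ and $w$ divide $\Gamma(F)$ into an arc $Y$ that contains $e$ and another arc $Z$, and $\Gamma(F')=X\cup Y$. The arcs $X,Y,Z$ have the same two ends and are otherwise disjoint, so one of them lies inside the cycle formed by the other two. It is not $X$, which is outside $\Gamma(F)$. It is not $Y$, because the southward ray from $e$ meets neither $X$ nor $Z$. So it is $Z$, and the disc bounded by $\Gamma(F')$ contains the disc bounded by $\Gamma(F)$. The larger disc also contains the last edge of $F'$, which has an endpoint in $O$ and does not lie in the smaller disc. Thus $F'$ is heavier than $F$, a contradiction.

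So $P$ avoids $O$. We can then attach to $A_2$ the tiles of $F$ up to $z_s$, followed by the rest of $P$. Hence $P$ is not private to~$1$, and $B$ is $(y-1)$-safe.
\end{proof}

\section{Finding private paths}\label{sec:private}

\subsection{Leading paths}

Let $\gamma$ be a producible assembly of a narrow system, and let $\ell$ be a neck. The \emph{$\ell$-components} of $\gamma$ are the connected components of the binding graph of its tiles east of $\ell$. Each has a tile adjacent to $\ell$, so there are finitely many. Call one \emph{wide} if it is unbounded to the east.

Take necks $\ell_1,\ell_2,\dots$ tending to the east, and suppose that $K_1\supseteq K_2\supseteq\cdots$, where $K_j$ is an $\ell_j$-component. Then from any tile of $K_1$ there is an eastbound path in $K_1$ with a tail in every $K_j$. To obtain it, walk within $K_1$ to a tile of $K_2$, then within $K_2$ to a tile of $K_3$, and so on. This walk visits each tile finitely often, so we can erase its loops. A wide component contains a wide component for each later neck, and so contains an eastbound path from any of its tiles.

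A \emph{spire} of $\gamma$ is an infinite lattice path, with bounded $x$-coordinate and with $y$-coordinate tending to $+\infty$, of one of two kinds. Either it is the sequence of positions of a path in $\gamma$, or its first position is its only position in $\dom\gamma$. Call $\gamma$ \emph{tall} if it has a spire east of every vertical line.

\begin{lemma}\label{lem:lead}
Let $\gamma$ be tall. For each neck $\ell$, a single $\ell$-component $K_\ell(\gamma)$ contains the first tile of every spire that lies sufficiently far east.
\end{lemma}

\begin{proof}
Spires that lie far enough east start in wide components. Suppose that two spires east of $\ell$ start in distinct wide components $K$ and $K'$. These contain eastbound paths $P$ and $P'$, each having its first tile, and no other, adjacent to $\ell$. Say that $P$ starts higher than $P'$.

Extended by half an edge to $\ell$, the path $P$ divides the half-plane east of $\ell$ into an upper and a lower part. The component $K'$ is connected and misses $P$, so it lies in the lower part. So does the spire that starts in $K'$, since it also misses $P$. However, $P$ has only finitely many tiles in any vertical strip. A high enough position of the spire is therefore joined to $\ell$ by a horizontal segment that passes above $P$, and so lies in the upper part. This is a contradiction.
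\end{proof}

The components $K_\ell(\gamma)$ are nested. So $\gamma$ contains an eastbound path with a tail in every one of them, which we call a \emph{leading path} of $\gamma$.

\begin{lemma}\label{lem:transplant}
Let $P$ be a leading path of $\gamma$, and let $\calS'$ be any system with the same tile set. If a tail of $P+v$ lies in a producible assembly of $\calS'$, then so does $K_\ell(\gamma)+v$ for some neck $\ell$.
\end{lemma}

\begin{proof}
Let $Q+v$ be the tail. Let $A$ be a finite producible subassembly of the given assembly that contains the first tile of $Q+v$. Then $A\cup(Q+v)$ is producible in $\calS'$. Choose $\ell$ so far east that $K_\ell(\gamma)+v$ misses $\dom A$. The sets $K_\ell(\gamma)$ and $Q$ both lie in $\gamma$, so they agree wherever they overlap, and they do overlap. Hence $A\cup(Q+v)\cup(K_\ell(\gamma)+v)$ is an assembly with a connected binding graph, and is producible.
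\end{proof}

\subsection{Recognising a comb from its distant teeth}

\begin{lemma}\label{lem:shafts}
Let $\calS$ shape-simulate a comb system. Let $\gamma$ be a producible assembly that has infinitely many tiles in each of infinitely many shafts. Then $\gamma$ contains spires of the first kind arbitrarily far east. For each neck $\ell$ and all large $t$, all but finitely many tiles of $\gamma$ in $V_t$ belong to $K_\ell(\gamma)$.
\end{lemma}

\begin{proof}
If $V_t$ misses the seed, each component of the binding graph of $\gamma$ within $V_t$ has a tile in the bottom row of $V_t$. So there are finitely many such components. By K\H{o}nig's lemma each infinite one contains an infinite path, which is a spire. Now apply Lemma~\ref{lem:lead}.
\end{proof}

The next lemma must allow for two simulators that work at different scales.

\begin{lemma}\label{lem:rigid}
Let $\calC$ and $\calC'$ be comb systems with the same parameters, shape-simulated by $\calS$ and $\calS'$ with the same tile set. Let $\beta$ be a terminal assembly of $\calC$, and let $\gamma$ be a producible assembly of $\calS$ that maps cleanly to an assembly with domain $\dom\beta$. Suppose that $K_\ell(\gamma)+v$ lies in a producible assembly of $\calS'$. Then, for all large $t$, the word of tooth $t$ of $\beta$ has an infinite suffix in common with a word of $\calC'$.
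\end{lemma}

\begin{proof}
Let $m$ and $m'$ be the two scales, and write $K=K_\ell(\gamma)$. Then $K+v$ lies in a terminal assembly of $\calS'$, which maps cleanly to the shape of a terminal assembly $\beta'$ of $\calC'$. By Lemma~\ref{lem:shafts}, for all large $t$, the set $K$ has a tile in the block of every sufficiently high position of tooth $t$ of $\beta$. We consider only such teeth and positions. After translation by $v$, high tiles land in the shafts of $\calS'$. These have width $(2L+3)m'$ and are $(8L-3)m'$ apart.

\paragraph{The scales are equal.}
Take a tile of $K$ in the block at the end of a high rib. In the rows of blocks at level $r+8$, cleanliness allows tiles only within one block of a trunk. Since $K$ is infinite and connected, it contains a path from our tile to a block adjacent to the trunk that stays between two consecutive such rows. This path has horizontal extent at least $(\frac23L+3)m$, and it lands in a single shaft. Hence $m<3m'$.

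Next take a high row with two ribs, and choose a tile of $K$ in each of its blocks, from the end of one rib to the end of the other. Consecutive chosen tiles are less than $2m<6m'$ apart horizontally, so they all land in one shaft. Their horizontal extent is at least $(\frac43L+9)m$. Hence $\rho=m/m'$ is less than $2$.

Write $\|\cdot\|$ for the distance to the nearest integer, and $v=(v_x,v_y)$. For every large $t$, a high tile of $K$ in trunk $t$ has $x$-coordinate within $m<2m'$ of $tpm$. It lands within $(L+2)m'$ of a multiple of $pm'$. Since $p=10L$ and $L\ge15$,
\[
\left\|t\rho+\frac{v_x}{pm'}\right\|\le\frac{L+4}{p}<\frac16 .
\]
Taking differences gives $\|s\rho\|<\frac13$ for all integers $s\ge1$. If $\|\rho\|$ were positive, some multiple of it would lie in $[\frac13,\frac23)$, contradicting this. So $\rho$ is an integer, and $m=m'$.

\paragraph{The storeys are aligned.}
Distances now refer to the maximum norm on blocks. A tile in block $b$ lands in a block of $b+\lfloor v/m\rfloor+\{0,1\}^2$, and that block is within distance $1$ of $\dom{\beta'}$. So $b+\lfloor v/m\rfloor$ is within distance $2$ of $\dom{\beta'}$. The storeys of tooth $t$ above any given one form a connected set, so the high ones all land near a single tooth of $\beta'$.

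Let $D$ and $D'$ be the domains of these two teeth, shifted horizontally so that their trunks are in column $0$. There is then a vector $(w_1,w_2)$ that moves every high position of $D$ to within distance $2$ of $D'$. Off its trunk, $D'$ occupies only levels $1$ to $r+5$. So a high point at level $r+8$ within distance $2$ of $D'$ has $|x|\le2$. Applied to the trunk of $D$, this gives $|w_1|\le2$.

In each storey, $D$ has positions with $|x|\ge5$ at every level from $1$ to $r+5$. None of them can be moved to level $r+8$. Hence $w_2$ is not congruent to any of $3,\dots,r+7$ modulo $H=r+10$, which means that it is within $2$ of a multiple of $H$. After shifting $D$ vertically by a fixed whole number of storeys, every high position of $D$ is therefore within distance $4$ of $D'$.

\paragraph{The letters agree.}
Consider a high east rib of $D$, of level $q$ and length $\lambda(q,b)$. The top of its hook is in column $\lambda(q,b)$ at level $q+5$. A position of $D'$ within distance $4$ of it lies in the same storey, at a level greater than $q$, and in a column within $4$ of $\lambda(q,b)$. Ribs of level greater than $q$ have length at most $\lambda(q,b)-5$, so this position is on a hook. The values of $\lambda$ are distinct multiples of $5$, so that hook belongs to a rib of level $q$ and length $\lambda(q,b)$. The same argument applies on the west. Thus the two teeth spell the same letters from some storey on, up to the fixed shift.
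\end{proof}

\subsection{Every member of a separated family needs its own tile type}

\begin{theorem}\label{thm:separated}
If a tile set $U$ simulates every member of a separated family $\calF$, then $|U|\ge|\calF|$. If the members are directed, shape simulation suffices.
\end{theorem}

\begin{proof}
Fix a simulator $\calS_{\calC}$ with tile set $U$ for each $\calC\in\calF$. We claim that every terminal assembly $\gamma$ of $\calS_{\calC}$ contains an eastbound path, no tail of which has a translate in a producible assembly of $\calS_{\calC'}$ for any $\calC'\ne\calC$. Granting this, enlarge each seed to make its system anchored, and then choose a neck for each system. The hypothesis of Theorem~\ref{thm:bottleneck} holds, and the result follows.

By Lemma~\ref{lem:shafts}, $\gamma$ is tall. Let $P$ be a leading path of $\gamma$. If $\calC$ is directed, all its teeth spell the same word, which is distinctive. Lemmas~\ref{lem:transplant} and~\ref{lem:rigid} then show that $P$ has the claimed property.

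In general the teeth represented by $\gamma$ need not be distinctive, so we remove infinitely many of them and grow them again. Take necks $\ell_1,\ell_2,\dots$ tending to the east. By Lemma~\ref{lem:shafts} we can choose even numbers $t_1<t_2<\cdots$ and infinite paths $Q_j$ in $K_{\ell_j}(\gamma)$, with $Q_j$ inside the shaft $V_{t_j}$. Join each $Q_j$ to $P$ by a finite path in $K_{\ell_j}(\gamma)$, and join the seed to $P$ by a finite path in $\gamma$. Let $\alpha''\sqsubseteq\gamma$ be the union of the seed, $P$, the $Q_j$ and the joining paths. It is producible, and has only finitely many tiles in each odd-numbered shaft.

In the image $\alpha$ of $\alpha''$, every odd-numbered tooth is therefore finite or absent. By cleanliness, every tooth $t_j$ of $\alpha$ is infinite. Since $\calF$ is separated, $\alpha$ extends to a terminal assembly $\beta$ in which all odd-numbered teeth spell distinctive words. Observation~\ref{obs:models} gives producible assemblies
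\[
\alpha'\sqsubseteq\alpha''\quad\text{and}\quad\gamma'\sqsupseteq\alpha',
\qquad\text{with}\qquad R^*(\alpha')=\alpha\quad\text{and}\quad R^*(\gamma')=\beta .
\]

The assembly $\alpha'$ has infinitely many tiles in each $V_{t_j}$, so it contains spires of the first kind arbitrarily far east. These are also spires of $\gamma'$. Hence $K_\ell(\alpha')\subseteq K_\ell(\gamma')$ for every neck $\ell$. Let $P'$ be a leading path of $\alpha'$. It lies in $\gamma$, and it is also a leading path of $\gamma'$.

Suppose that a tail of $P'$ has a translate in a producible assembly of $\calS_{\calC'}$. By Lemmas~\ref{lem:transplant} and~\ref{lem:rigid}, applied to $\gamma'$, the distant odd-numbered teeth of $\beta$ share suffixes with words of $\calC'$. Their words are distinctive, so $\calC'=\calC$. This proves the claim.
\end{proof}

\section{The size of universal tile sets}\label{sec:size}

Theorem~\ref{thm:separated} and Lemma~\ref{lem:families} give the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:directed}. It remains to prove the upper bounds.

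\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take one copy of each tile set of size at most $n$, up to renaming of glues, and give different copies disjoint glues. Their union simulates every system with at most $n$ tile types at scale $1$. So it suffices to show that there are at most $\bigl(O(n^3/\log^4 n)\bigr)^n$ tile sets of size $n$, up to renaming.

Consider one with exactly $k\le4n$ glues. Choose a minimal subset of its types in which all $k$ glues occur, and let $j$ be the size of this subset. Then $k/4\le j\le k$. By minimality, each chosen type has a glue that occurs on no other chosen type. Fix one such glue for each, and give the remaining glues the names $j+1,\dots,k$.

Replacing its fixed glue by a star turns each chosen type into one of at most $4k^3$ patterns. Give the fixed glues the names $1,\dots,j$ in lexicographic order of the patterns. The subset is now determined by its multiset of patterns, for which there are at most $(5k^3)^j/j!$ choices. There are at most $k^{4(n-j)}/(n-j)!$ choices for the other types, and $2^k$ for the strengths. For given $k$ and $j$, the number of tile sets is thus at most
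\[
2^{O(n)}\,\frac{k^{4n-j}}{j!\,(n-j)!}\ \le\ 2^{O(n)}\,\frac{k^{4n-k/4}}{n^n}.
\]
Put $k=xn/\ln n$. If $x\le1$, the last numerator is at most $(n/\ln n)^{4n}$. If $x>1$ and $n$ is large, then $\ln k\ge\frac12\ln n$, and the numerator is at most $(n/\ln n)^{4n}(x^4e^{-x/8})^n$. Since $x^4e^{-x/8}$ is bounded, summing over $k$ and $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:directed}]
Take a directed system with a one-tile seed. Discard the types that do not occur in its terminal assembly, and let $s\le n$ types remain. For a type $t$ and a side $d$, put $\pi(t,d)=t'$ if $t'$ is the only type that binds to side $d$ of $t$. Otherwise leave $\pi(t,d)$ undefined. Write $\bar d$ for the side opposite $d$. We have two facts.
\begin{enumerate}[label=(\roman*)]
\item A tile that attaches to side $d$ of a tile of type $t$ has type $\pi(t,d)$, since the system is directed.
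\item If $\pi(t,d)=t'$, then $\pi(t',\bar d)$ is $t$ or is undefined.
\end{enumerate}

We count the tables $\pi$, with the seed type marked, up to renaming of types. Order the types by first appearance in some order of growth. Each type $t'$ other than the seed type equals $\pi(t,d)$ for some earlier $t$. Choose one such entry for each $t'$. These entries form a rooted tree with edges labelled by sides. There are at most $2^{4s}$ such trees, and the tree gives canonical names to the types. By (ii), the $s-1$ reverse entries $\pi(t',\bar d)$ are different from the chosen entries, and each has two possible values. Each of the other $2s+2$ entries has at most $s+1$ possible values. So there are at most $2^{O(n)}n^{2n}$ tables.

For each table we make at most $4n+1$ tile types, with glues used for no other table. The type $(t,d)$ represents $t$ and has the glue $\langle t,d\rangle$ on its \emph{input} side $d$. On each other side $d'$ it has the glue $\langle\pi(t,d'),\bar{d'}\rangle$, or a glue of strength $0$ if this is undefined. One further type, with no input side and all four sides given by the latter rule, serves as the seed.

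Input sides are never exposed in a producible assembly. By (i), a tile representing $t$ can therefore attach at a position exactly when $t$ can attach there in the image. This is a simulation at scale $1$, with $\Pi$ in (S3) the set of all producible preimages. The union over all tables has size $2^{O(n)}n^{2n}$.
\end{proof}

\section{Noncooperative tile assembly: a strict hierarchy of simulation power}\label{sec:hierarchy}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
In this section $p=n-11\ge15$. The system $\calT_n$ has a one-tile seed at the origin and a spine that runs east, cycling through $p$ types. From each position $(tp,0)$ with $t\ge1$ it grows a letter T. Six types form the stem $(tp,1),\dots,(tp,6)$, and four form the rest of the bar, at $(tp\pm1,6)$ and $(tp\pm2,6)$. The system is directed and has $n$ types, all of which occur in its terminal assembly.

Let $\calS=(U,\sigma,1)$ simulate $\calT_n$ at scale $m$. We will show that $|U|\ge pm$. This suffices: if $m\ge2$ then $pm\ge n$, and if $m=1$ then $|U|\ge n$ because the representation function is onto.

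By cleanliness, the zone of $\calS$ lies in the floor, the blocks with $|x-tp|\le1$ and $2\le y\le7$, and the blocks with $|x-tp|\le3$ and $5\le y\le7$. So $\calS$ is narrow, and every line $x=c+\frac12$ east of the seed is a neck.

\paragraph{Fixing the extreme columns.}
The \emph{class} of a position $(x,y)$ is $(x\bmod pm,\,y)$. The zone meets finitely many classes. For a finite producible assembly $A$, let $\calV(A)$ be the set of classes that contain infinitely many positions of the zone of $(U,A,1)$. This set can only shrink as $A$ grows. Choose $A_0$ with $\calV=\calV(A_0)$ minimal under inclusion, and enlarge $A_0$ so that $\calS_0=(U,A_0,1)$ is anchored. Then $\calV(A)=\calV$ for every finite producible assembly $A$ of $\calS_0$. Only finitely many positions of the zone of $\calS_0$ have a class outside $\calV$.

Call a class in $\calV$ \emph{raised} if its height is at least $2m$. The residue of a raised class has a unique representative in $[-3m,4m-1]$, which we call its \emph{offset}. Let $a$ and $b$ be the least and greatest offsets. Terminal assemblies have tiles in all the blocks of every bar, so $a<-m$ and $b\ge2m$. Raised classes with offset $a$ or $b$ therefore have height at least $5m$. Also $b-a<7m$.

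\paragraph{A path that cannot be shifted.}
Let $A$ be any finite producible assembly of $\calS_0$. Since $\calV$ does not shrink under finite growth, we can extend $A$, one finite path at a time, to a producible assembly $\gamma$ with infinitely many tiles in every class of $\calV$.

Take a tile of $\gamma$, far enough east, in a raised class with offset $b$. Stepping east from it and then going north forever meets no other tile, and so gives a spire. The same holds for offset $a$, stepping west. Thus $\gamma$ is tall. By Lemma~\ref{lem:lead}, each $K_\ell(\gamma)$ contains infinitely many tiles of height at least $5m$ at offset $a$, and infinitely many at offset $b$.

Let $P$ be a leading path of $\gamma$, and suppose that a tail of $P+v$ lies in a producible assembly of $\calS_0$, where $v=(v_x,v_y)$. We claim that $pm$ divides $v_x$.

The columns in which the zone rises above the floor occupy at most $7m$ residues modulo $pm$, and $pm>14m$. So the tail has a tile that lies in the floor both before and after translation. Hence $|v_y|<3m$. By Lemma~\ref{lem:transplant}, some $K_\ell(\gamma)+v$ lies in a producible assembly of $\calS_0$. It follows that $\calV$ has raised classes with residues $a+v_x$ and $b+v_x$. So $v_x$ is congruent modulo $pm$ both to an integer in $[0,b-a]$ and to an integer in $[a-b,0]$. Since $2(b-a)<pm$, both integers are $0$, as claimed.

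Now take $pm$ copies of $\calS_0$, and give them $pm$ consecutive necks. A translation that takes one of these necks to another has $v_x$ not divisible by $pm$. So $P$ is private to every copy, and Theorem~\ref{thm:bottleneck} gives $|U|\ge pm$.
\end{proof}

\end{document}
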